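\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{The formal arc theorem via an \'etale change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $k$ be any field, $X$ a $k$-scheme of finite type, and $\cL(X)$ its
arc scheme. Suppose that $\gamma_0:\Spec k[[t]]\to X$ sends the generic
point into the smooth locus of $X$, and that $\gamma_0(0)$ is not an
isolated point of $X$.\footnote{The second condition, tacit in \cite{D1}
and stated in \cite{D2}, is necessary: if it fails, then
$\cL(X)_{\gamma_0}=\Spec k$.} We write $T_b$ for the formal neighborhood
of a $k$-point $b$ in a scheme $T$, and $D^\infty$ for the countably
infinite power of $D=\Spf k[[t]]$. The next theorem is due to Grinberg
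and Kazhdan \cite{GK} in characteristic $0$ and to Drinfeld \cite{D1} in
general.

\begin{thm}\label{main}
One has $\cL(X)_{\gamma_0}\cong D^\infty\times Y_b$ for some $k$-scheme
$Y$ of finite type and some $b\in Y(k)$.
\end{thm}

The main step of Drinfeld's proof lifts solutions of a system of
congruences to exact solutions, by Newton's method with a non-invertible
Jacobian. We avoid this step by weakening the equations of $X$ to a
divisibility condition. For that condition the theorem follows at once
from Weierstrass division, and a polynomial identity shows that the
weakening only adds free variables.

\medskip

\noindent
{\bf Conventions.}
As in \cite{D1}, formal neighborhoods are regarded as functors on
{\it test-rings}, that is, local $k$-algebras $(A,m)$ with $A/m=k$ and
$m$ nilpotent. A {\it deformation} of $c\in k[[t]]^r$ is an element of
$c+m[[t]]^r$. For every $r\ge 1$, listing coefficients identifies the
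functor $A\mapsto m[[t]]^r$ with $D^\infty$. All the bijections below are
natural in $A$. We use two textbook facts.

\smallskip

(W) {\it Weierstrass preparation and division}
\cite[Ch.~VII, \S3, no.~8]{Bo}. If the reduction of $f\in A[[t]]$ modulo
$m$ has order $e<\infty$, then $f$ is not a zero divisor, and $fA[[t]]$
is generated by a unique monic polynomial $q\equiv t^e \bmod m$, the
{\it Weierstrass polynomial} of $f$. Each element of $A[[t]]$ is uniquely
the sum of a multiple of $q$ and a polynomial of degree $<e$. In
particular, $A[[t]]/(q)=A[t]/(q)$.

\smallskip

(E) {\it \'Etale maps are bijective on deformations.} Let $\Phi$ be an
$r$-tuple of rational functions over $k$ in $r$ variables, whose
denominators and Jacobian determinant take values in $k[[t]]^\times$ at
$c\in k[[t]]^r$. Then $\Phi$ maps the deformations of $c$ bijectively
onto those of $\Phi(c)$. (If $a$ deforms $c$ and $h\in m^j[[t]]^r$,
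$j\ge 1$, then $\Phi(a+h)\equiv\Phi(a)+\Phi'(c)h$ modulo $m^{j+1}$. So a
preimage modulo $m^j$ lifts uniquely to a preimage modulo $m^{j+1}$.)

\medskip

\noindent
{\bf Example.}
Let ${\rm char}\,k\ne 2$, let $X$ be given by $y^2=f(x_1,\ldots,x_n)$,
and suppose that $y(\gamma_0)\ne 0$. Consider the deformations $(x,y)$ of
$\gamma_0$ for which $y^2$ merely {\it divides} $f(x)$. This is a
condition on the Weierstrass polynomial $q$ of $y^2$ and on
$(x,y)\bmod q$, hence on finitely many parameters. When it holds,
$f(x)=(wy)^2$ for a unique $w\in 1+m[[t]]$. So such a deformation amounts
to an arc $(x,wy)$ on $X$ together with a free series $w$.

\medskip

\noindent
{\bf Proof of Theorem \ref{main}.}
Since $A[[t]]$ is local, we may replace $X$ by an affine neighborhood of
$\gamma_0(0)$. Let $n$ be the local dimension of $X$ at the image
$\theta$ of the generic point of the arc. Then $n\ge1$, for otherwise
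$\theta$ would be open and closed in $X$, and $\gamma_0(0)=\theta$ would
be isolated. Embed $X$ in ${\mathbb A}^{n+l}$, with ideal $I$. By the
Jacobian criterion, $I$ is generated near $\theta$ by $l$ of its
elements $p=(p_1,\ldots,p_l)$, and the coordinates can be ordered as
$z=(x,y)=(x_1,\ldots,x_n,y_1,\ldots,y_l)$ so that
$$
\delta(\gamma_0)\ne 0,\qquad\text{where}\quad
\delta:=\det C,\quad C:=\partial p/\partial y .
$$
Choose a polynomial $g$ with $gI\subset(p_1,\ldots,p_l)$ and
$g(\gamma_0)\ne0$. If $z$ deforms $\gamma_0\in k[[t]]^{n+l}$, then $g(z)$
is not a zero divisor, so $p(z)=0$ forces all of $I$ to vanish at $z$.
Thus $\cL(X)_{\gamma_0}$ is the first of the two functors
\begin{align*}
L(A)&:=\{z\in\gamma_0+m[[t]]^{n+l}\ :\ p(z)=0\},\\
N(A)&:=\{z\in\gamma_0+m[[t]]^{n+l}\ :\ p(z)\in\delta(z)^2A[[t]]^l\}.
\end{align*}
Let $e$ be the order of $\delta(\gamma_0)^2$. For a deformation $z$ of
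$\gamma_0$, let $q_z$ be the Weierstrass polynomial of $\delta(z)^2$.

We first decompose $N$. For a $k$-algebra $R$, let $Y(R)$ be the set of
pairs $(q,\bar z)$, with $q\in R[t]$ monic of degree $e$ and
$\bar z\in R[t]^{n+l}$ of degree $<e$, such that
\begin{equation}\label{model}
p(\bar z)\equiv 0,\qquad \delta(\bar z)^2\equiv 0 \pmod q .
\end{equation}
These are polynomial equations in the coefficients of $q$ and $\bar z$,
so $Y$ is a scheme of finite type. Write $\gamma_0=\bar z^0+t^e\zeta^0$
with $\deg\bar z^0<e$, and put $b:=(t^e,\bar z^0)\in Y(k)$. There is a
bijection
\begin{equation}\label{division}
Y_b(A)\times m[[t]]^{n+l}\to N(A),\qquad
(q,\bar z,\zeta)\mapsto z=\bar z+q\,(\zeta^0+\zeta).
\end{equation}
Indeed, for such a $z$ the polynomial $q$ divides $p(z)$ and
$\delta(z)^2$, and $\delta(z)^2/q$ is a unit, since its reduction has
order $0$. So $z\in N(A)$ and $q=q_z$. By (W), the inverse map is
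obtained by dividing $z\in N(A)$ by $q_z$. Hence
$N\cong Y_b\times D^\infty$, and it remains to show that $L\cong N$.

\begin{lemma}\label{etale}
There is a bijection $L(A)\times m[[t]]^l\to N(A)$,
$(z,\eta)\mapsto z'$, such that $z'$ has the same $x$-component as $z$
and $q_{z'}=q_z$.
\end{lemma}

\noindent
{\bf Proof.}
For the moment let $z$ and $\eta=(\eta_1,\ldots,\eta_l)$ be
indeterminates. Put
$$
z':=\bigl(x,\ y+\delta(z)\hat C(z)\eta\bigr),
$$
where $\hat C$ is the adjugate of $C$. As $C\hat C=\delta$, Taylor
expansion gives
$$
p(z')=p(z)+\delta(z)^2(\eta+\rho),\qquad \delta(z')=\delta(z)\,u,
$$
where $u$ and the entries of $\rho$ are polynomials in $z,\eta$ with
$u\equiv 1\bmod(\eta)$ and $\rho\equiv 0\bmod(\eta)^2$. Setting
$v:=u^{-2}(\eta+\rho)$, we get the identity
\begin{equation}\label{identity}
p(z')-\delta(z')^2\,v=p(z).
\end{equation}
Since $v\equiv\eta\bmod(\eta)^2$, the map $\Phi:(z,\eta)\mapsto(z',v)$
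fixes each point of the subspace $\eta=0$ and has unipotent Jacobian
matrix there. By (E), it permutes the deformations of $(\gamma_0,0)$. By
\eqref{identity}, it identifies $L(A)\times m[[t]]^l$ with the set of
deformations $(z',v)$ satisfying $p(z')=\delta(z')^2v$. Forgetting $v$
identifies this set with $N(A)$: for $z'\in N(A)$ the quotient
$v=p(z')/\delta(z')^2$ is unique by (W), and it vanishes modulo $m$
because $p(\gamma_0)=0\ne\delta(\gamma_0)$. Finally, $q_{z'}=q_z$ because
$u(z,\eta)$ is a unit.
\hfill\qedsymbol

\medskip

To finish, we absorb the factor $m[[t]]^l$ into $L(A)$. Put
$\pi(z):=(q_z,x)$. The map $\pi$ is injective on $L(A)$. Indeed, if
$(x,y)$ and $(x,\tilde y)$ lie in $L(A)$, then
$0=p(x,y)-p(x,\tilde y)=B\,(y-\tilde y)$ for a matrix
$B\equiv C(\gamma_0)\bmod m$, and $\det B$ is not a zero divisor. Let
$S(A)$ be the set of pairs $(q,\bar x)$ obtained from the points
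$(q,\bar x,\bar y)$ of $Y_b(A)$ by forgetting $\bar y$. Then
$$
L(A)\cong\pi(L(A))=\pi(N(A))\cong S(A)\times m[[t]]^n ,
$$
where the equality comes from Lemma \ref{etale}, and the last bijection,
division of $x$ by $q$, comes from \eqref{division}. As $n\ge 1$, we have
$m[[t]]^n\cong m[[t]]^n\times m[[t]]^l$. Therefore
$$
L(A)\cong L(A)\times m[[t]]^l\cong N(A)\cong Y_b(A)\times D^\infty(A),
$$
naturally in $A$, which is the theorem.
\hfill\qedsymbol

\medskip

\noindent
{\bf Remark.}
The closest earlier proof is that of \cite{D1}, which is developed
further in \cite{D2,BS,C}. From it we took the reduction to $l$ equations
and the use of $q$ as a coordinate; the bijection \eqref{division} is the
computation made there for the example $yx_{n+1}+f(x)=0$. Thus
\eqref{identity} reduces the general case to equations of the shape of
that example. In \cite{D1} one instead truncates $x$ and $y$ to different
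precisions, imposes a congruence on $\hat Cp$, checks that it is well
defined, and proves a lifting lemma for the resulting system. None of
this is needed here. Our $Y$ has more coordinates, but simpler equations:
by \eqref{model}, it parametrizes an effective divisor of degree $e$ on
the line together with a map from that divisor to the scheme
$p=\delta^2=0$.

The substitution $y+\delta\hat C\eta$ is classical. Substitutions of this
kind underlie the strong form of Hensel's lemma and Tougeron's implicit
function and finite determinacy theorems \cite[Ch.~III, \S4]{Bo},
\cite{T}. Related changes of variables, made on spaces of power series,
are used in \cite{BH,HW} to prove Theorem \ref{main} by linearization.
Embedding $L$ by a projection and splitting $D^\infty$ off the image goes
back to \cite[\S3, Step 4]{GK}, where it is done with flows of vector
fields. Isomorphisms with a factor $D^\infty$ on both sides appear in
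\cite{N}. What appears to be new is the deduction of the theorem from the
\'etale map $\Phi$ and the resulting isomorphism $L\cong N$ between exact
and approximate solutions.

\end{document}
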